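# Bounds on 2m/r for static objects without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove symmetry assumptions from the sharp bounds of Andréasson and of Karageorgis and Stalker on the ratio of Hawking mass to areal radius. In a spherically symmetric space-time, their bounds hold on every closed surface of a static slice. With no symmetry, the bounds for the trace condition and for tangential dominant energy hold along an inverse mean curvature flow, with one explicit correction term. The correction cannot be omitted: there are smooth static bodies with arbitrarily small non-negative pressures that contain spheres with $2m/r$ arbitrarily close to $1$.

## 1. Introduction

We impose three conditions on our space-times. Spherical symmetry is not among them.

- *Staticity.* The space-time is $\mathbb R\times M$ with metric $-N^2d\tau^2+g$. Here $g$ is a Riemannian metric and the lapse $N$ is a positive function on $M$.
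- *Regularity.* Both $g$ and $N$ are smooth, and $M$ is diffeomorphic to $\mathbb R^3$.
- *Asymptotic flatness.* In some coordinates $z$ near infinity, $g_{ij}-\delta_{ij}$ and $N-1$ are $O(|z|^{-1})$, with the corresponding decay of two derivatives.

A closed surface $\Sigma$ in $M$, with mean curvature $H$, has an areal radius $r$ and a Hawking mass $m$ given by
$$
|\Sigma|=4\pi r^2,\qquad 1-\frac{2m}{r}=\frac1{16\pi}\int_\Sigma H^2\,dA. \tag{1.1}
$$
Karageorgis and Stalker [9] found the sharp upper bound on $2m/r$ for five matter models, when $\Sigma$ is a sphere of symmetry in a spherically symmetric space-time. Our aim is to find out how much of their theorem depends on that symmetry.

The answer has three parts. First, the symmetry of the surface is not needed for any of the five bounds. Second, for two of the models the symmetry of the space-time can be dropped too. Their estimates then hold on the spherical leaves of a geometric flow, with a single extra term
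$$
d=\frac1{4\pi}\int_\Sigma |D\log N|^2\,dA, \tag{1.2}
$$
where $D$ is the gradient along $\Sigma$. Third, the extra term reflects a real effect. Our bounds keep $2m/r$ below $1$ exactly when $d<1$, and we construct bodies in which $d$ and $2m/r$ are both as close to $1$ as we please. Thus no Buchdahl-type bound on the Hawking ratio follows from these energy conditions alone. The construction takes up most of the proof.

Section 2 collects the geometric formulae, and Section 3 reviews the matter models and the known bounds. Theorem 4.1 is stated in Section 4 and proved in Section 5.

## 2. Geometry and Coordinates

We absorb the factor $8\pi$ into the energy density $\mu$ and the stress tensor $p$. Einstein's equations then read
$$
\mu=\tfrac12R,\qquad p=\operatorname{Ric}-\tfrac12Rg+N^{-1}(g\,\Delta N-\nabla^2N), \tag{2.1}
$$
and they imply $\Delta N=\frac12(\mu+\operatorname{tr}p)N$. The eigenvalues of $p$ are the principal pressures.

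**Surfaces.** For a closed embedded surface with outward normal $\nu$, put
$$
p_R=p(\nu,\nu),\qquad 2p_T=\operatorname{tr}p-p_R,\qquad \psi=\partial_\nu\log N,
$$
$$
h=\sqrt{1-2m/r},\qquad y=\frac1{4\pi}\int_\Sigma p_R\,dA .
$$
Let $K$ be the Gauss curvature, $\chi$ the Euler characteristic and $\mathring A$ the trace-free second fundamental form. The Gauss equation and (2.1) give
$$
p_R=-K+\tfrac14H^2-\tfrac12|\mathring A|^2+H\psi+N^{-1}\Delta_\Sigma N .
$$
Integrating, we obtain
$$
y=-\frac\chi2+h^2+d+\frac1{4\pi}\int_\Sigma\Big(H\psi-\tfrac12|\mathring A|^2\Big)dA. \tag{2.2}
$$
By approximation, (2.2) also holds for $C^1$ surfaces with square integrable second fundamental form; compare [8, Formula 5.4].

**The flow.** Given $a\ge0$, let $\tilde g=N^ag$ and $b=2a-a^2/2$. The conformal transformation laws give
$$
N^a\tilde R=2\mu-a(\mu+p_R+2p_T)+b\big(\psi^2+|D\log N|^2\big), \tag{2.3}
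$$
$$
I:=\int_\Sigma\tilde H^2\,d\tilde A=\int_\Sigma(H+a\psi)^2\,dA .
$$
By the *$a$-flow* we mean the weak inverse mean curvature flow of $\tilde g$. Where it is smooth, its velocity is $\nu/(H+a\psi)$.

We use the following results of Huisken and Ilmanen [8], applied to the asymptotically flat metric $\tilde g$.

- Every smooth embedded sphere $\Sigma_0$ has a unique proper $a$-flow $(\Sigma_t)_{t\ge0}$. Its leaves are $C^1$ surfaces with square integrable second fundamental form (Theorems 1.3 and 3.1, and §5).
- The leaves are connected (Lemma 4.2).
- A proper smooth solution coincides with the weak one (Lemma 2.3).
- Geroch's computation [7] survives as an inequality (Growth Formula 5.7). After dropping two terms of favourable sign, it says that for $0\le t_1<t_2$,
$$
I(t_2)-I(t_1)\le\int_{t_1}^{t_2}\Big(4\pi\chi(\Sigma_t)-\tfrac12I(t)-\int_{\Sigma_t}\tilde R\,d\tilde A\Big)dt. \tag{2.4}
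$$

**Spherical metrics.** Let $d\omega^2$ be the unit round metric, and let dots denote $d/d\log r$. Functions $x(r)<1$ and $y(r)$ define a space-time through
$$
g=\frac{dr^2}{1-x}+r^2d\omega^2,\qquad \frac{\dot N}{N}=\frac{x+y}{2(1-x)} .
$$
As in Bondi [4] and in [9], its spheres of symmetry have $2m/r=x$ and
$$
r^2\mu=x+\dot x,\qquad r^2p_R=y,\qquad r^2p_T=\frac{\dot y}2+\frac{(x+y)(x+\dot x+y)}{4(1-x)}. \tag{2.5}
$$

**Self-similar metrics.** Let $\gamma$ be a metric on $S^2$, let $U,V$ be functions on $S^2$, and let $\beta>0$. On $\mathbb R\times S^2$ consider
$$
g=e^{2s}\big(e^{2V}ds^2+\gamma\big),\qquad N=e^{\beta s+U}. \tag{2.6}
$$
The spheres $s=\text{const}$ are umbilic with $H=2e^{-s-V}$ and $\psi=\beta H/2$. Take an orthonormal frame in which the index $0$ refers to $\nu$. The Gauss, Codazzi and Riccati equations turn (2.1) into
$$
\begin{aligned}
e^{2s}\mu&=K-\Delta V-|DV|^2-e^{-2V},\\
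e^{2s}p_{00}&=-K+\Delta U+|DU|^2+(1+2\beta)e^{-2V},\\
e^{2s}p_{11}&=D^2_{22}(U+V)+(D_2U)^2+(D_2V)^2+\langle DU,DV\rangle+\beta^2e^{-2V},\\
e^{2s}p_{01}&=e^{-V}\big((1-\beta)D_1U+(1+\beta)D_1V\big),
\end{aligned}
$$
together with the formulae obtained by exchanging $1$ and $2$. The right sides are computed with respect to $\gamma$.

We need the case in which $\gamma=j^{-2}d\rho^2+\rho^2d\phi^2$ and $j,U,V$ depend only on $\rho$. Let primes denote $\rho\,d/d\rho$, and set
$$
u=U',\qquad v=V',\qquad \kappa=-j'/j,\qquad E=\rho^2e^{-2V}/j^2 .
$$
Let the indices $1,2$ refer to $\rho,\phi$, and let a hat denote multiplication by $e^{2s}\rho^2/j^2$. Reflection in $\phi$ gives $p_{02}=p_{12}=0$, while
$$
\begin{aligned}
\hat\mu&=\kappa(1+v)-v'-v^2-E,\\
\hat p_{00}&=u'+u^2-\kappa(1+u)+(1+2\beta)E,\\
\hat p_{11}&=u+v+uv+\beta^2E,\\
\hat p_{22}&=(u+v)'-(1+\kappa)(u+v)+u^2+v^2+uv+\beta^2E,\\
\hat p_{01}&=\sqrt E\,\big((1-\beta)u+(1+\beta)v\big).
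\end{aligned} \tag{2.7}
$$

## 3. Matter Models

The bounds recalled below concern spheres of symmetry and assume non-negative density and pressures.

- *Isotropic Pressure.* Buchdahl [5] proved $2m/r\le8/9$ when the density is non-increasing. Without monotonicity, the sharp constant is $12\sqrt2-16$, as found by Bondi [4] and proved in [9]. Adding $p\le\mu$ lowers it to about $0.865$ [9].

- *Trace Condition.* If $p_R+2p_T\le\Omega\mu$, the sharp constant is $1-(1+2\Omega)^{-2}$, by Andréasson [2]. The case $\Omega=1$ covers Vlasov matter and is reproved in [9]. The constant tends to zero with $\Omega$.

- *Dominant Energy.* The sharp constant is $(2\sqrt2+2)/5\approx0.9657$ if $p_T\le\mu$, and about $0.963$ if also $p_R\le\mu$ [9]. Both improve on the value $48/49$ supplied by [2].

Wright [16] extended several of these bounds to higher dimensions, charge and a cosmological constant, still in spherical symmetry. We know of no earlier treatment of the Hawking ratio under these conditions without symmetry.

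Two known ideas enter our proof. One is to rescale $g$ by a function of the lapse, as Bunting and Masood-ul-Alam [6] did. For conformal metrics on weighted manifolds, see Law, Lopez and Santiago [10] and McCormick [11], whose weighted Hawking mass contains our integral $I$.

The other is that the Levi-Civita field of a static cylinder can carry a conical deficit; see [13] and [3] for matter sources. Ames, Andréasson and Logg [1] observed nearly conical geometry numerically around rotating Vlasov rings. We embed such a field in a static, asymptotically flat body.

## 4. The main result

**Theorem 4.1.** *With the notation of Section 2, the following hold.*

**(1) Spherically symmetric case.** *Suppose the space-time is spherically symmetric about a regular centre and that $0\le2m/r\le x_*<1$ on its spheres of symmetry. Then $2m/r\le x_*$ on every closed immersed surface in $M$. In particular, the five sharp bounds on $2m/r$ in [9] hold on all such surfaces.*

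**(2) Trace condition.** *Let $\Omega>0$ and $a=2/(1+\Omega)$. Consider an $a$-flow with $I(0)\le16\pi$, and suppose that $p_R+2p_T\le\Omega\mu$ on its leaves. Then $I\le16\pi$ on every leaf. Each leaf which is a topological sphere satisfies*
$$
(1+2\Omega)\Big(1-\frac{2m}r\Big)+1+y-d\le2(1+\Omega)\sqrt{1-\frac{2m}r}. \tag{4.1}
$$
*If also $p_R\ge0$ on that leaf, then*
$$
\sqrt{1-\frac{2m}r}\ \ge\ \frac{1+\Omega-\sqrt{\Omega^2+(1+2\Omega)d}}{1+2\Omega}. \tag{4.2}
$$

**(3) Dominant energy in tangential direction.** *Let $a=2/3$. Consider an $a$-flow with $I(0)\le160\pi/9$, and suppose that $p_T\le\mu$ on its leaves. Then $I\le160\pi/9$ on every leaf. Each leaf which is a topological sphere satisfies*
$$
6-\frac{10m}r+y-d\le\sqrt{40\Big(1-\frac{2m}r\Big)}. \tag{4.3}
$$
*If also $p_R\ge0$ on that leaf, then*
$$
\sqrt{1-\frac{2m}r}\ \ge\ \frac{\sqrt{10}-\sqrt{5+5d}}5. \tag{4.4}
$$

**(4) Arbitrarily small pressures.** *Let $\delta>0$ and $a\ge0$. There is an axisymmetric space-time, flat near a point and Schwarzschild outside a compact set, whose principal pressures lie in $[0,\delta\mu]$ everywhere. It has a smooth $a$-flow, starting from a round sphere with $I(0)=16\pi$, one of whose leaves is an outward minimizing sphere with*
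$$
\frac{2m}r>1-\delta,\qquad |d-1|<\delta. \tag{4.5}
$$

**Remark 4.2.** Parts (2) and (3) assume no symmetry. Their matter hypotheses hold on all surfaces if $\operatorname{tr}p\le\Omega\mu$, respectively if the dominant energy condition holds.

The condition on $I(0)$ is mild. A small $\tilde g$-geodesic sphere of radius $\eta$ has $I=16\pi-\frac{8\pi}3\tilde R\eta^2+o(\eta^2)$. In (3), the flow may therefore start near any point. In (2), it may start near any point where $\tilde R>0$. By (2.3), this includes every point where $\operatorname{tr}p\le\Omega\mu$ and $\nabla N\ne0$.

**Remark 4.3.** In the setting of [9], the spheres of symmetry form a smooth $a$-flow with $d=0$, and $I\to16\pi$ at the centre. Estimates (4.1)–(4.4) then reduce to the sharp estimates of [2] and of cases (1) and (4) of the theorem in [9].

At the other end, the right sides of (4.2) and (4.4) vanish at $d=1$. For small $\delta$, the examples in part (4) satisfy the hypotheses of (2) and (3). Hence neither right side can be replaced by a continuous function of $d$ which is positive at $d=1$.

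**Remark 4.4.** We do not claim that (4.2) and (4.4) are sharp for $0<d<1$. The isotropic bounds and the constant $0.963$ are extended only by part (1). The examples in part (4) satisfy the stated pressure conditions, but we do not show that they solve the Einstein–Vlasov system.

Parts (2) and (3) rest on the following lemma. Its proof feeds the radial pressure back into Geroch's formula through (2.2).

**Lemma 4.5.** *Let $0<a<2$, $b=2a-a^2/2$ and $0\le\lambda\le b$. Set*
$$
C^2=\frac{4-\lambda^2}{4-2\lambda^2/b}.
$$
*Suppose the leaves of an $a$-flow satisfy*
$$
2\mu-a(\mu+p_R+2p_T)\ge-\lambda p_R. \tag{4.6}
$$
*Then $I(t)\le\max\{I(0),16\pi C^2\}$ for all $t$. Moreover, any leaf with $I\le16\pi C^2$ satisfies*
$$
\Big(\frac4a-1\Big)h^2+\frac\chi2+y-d\le\frac{4C}a\,h. \tag{4.7}
$$

**Proof.** By (2.3) and (4.6),
$$
\int\tilde R\,d\tilde A\ge-4\pi\lambda y+4\pi bd+b\int\psi^2dA .
$$
We bound $y$ using (2.2). Since $\lambda\le b$, the terms in $d$ may be dropped. The integrand in (2.4) is thus at most
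$$
2\pi(2-\lambda)\chi-\tfrac12I+\int\Big[\lambda\big(\tfrac14H^2+H\psi\big)-b\psi^2\Big]dA. \tag{4.8}
$$
Write $J=H+a\psi$, and note that $(1-a/2)^2=1-b/2$. Maximizing over $\psi$ at fixed $J$, we find that the bracket equals
$$
\frac\lambda4J^2+\lambda\Big(1-\frac a2\Big)J\psi-\frac{b(2+\lambda)}2\psi^2\le\Big(\frac\lambda4+\frac{\lambda^2(2-b)}{4b(2+\lambda)}\Big)J^2 .
$$
The leaves are connected, so $\chi\le2$. Also $\lambda\le b<2$. Therefore (4.8) is at most
$$
k\,(16\pi C^2-I),\qquad k=\frac{2b-\lambda^2}{2b(2+\lambda)}>0 .
$$

Let $I_*=\max\{I(0),16\pi C^2\}$, and suppose that $I(t_2)>I_*$. Let $t_1$ be the supremum of the times $t<t_2$ with $I(t)\le I_*$. Apply (2.4) from such times, tending to $t_1$, up to $t_2$. The integrand is bounded above, and it is negative on $(t_1,t_2)$. This gives $I(t_2)\le I_*$, a contradiction.

Finally, if $I\le16\pi C^2$, the Cauchy–Schwarz inequality gives
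$$
a\int H\psi\,dA=\int HJ\,dA-\int H^2dA\le16\pi(Ch-h^2).
$$
Inserting this in (2.2) proves (4.7). ∎

## 5. Proof of Theorem 4.1

### 5.1. Spherically symmetric case

Write $g=(1-x)^{-1}dr^2+r^2d\omega^2$, and put $h_*=\sqrt{1-x_*}$. Introduce isotropic coordinates $z$ by $d\log|z|=(1-x)^{-1/2}\,d\log r$. Then
$$
g=e^{2\varphi}|dz|^2,\qquad e^\varphi=\frac r{|z|},\qquad \frac{d\varphi}{d\log|z|}=\sqrt{1-x}-1 .
$$
Let $\Sigma$ be a closed immersed surface, with Euclidean normal $\nu_0$ and Euclidean mean curvature $H_0$. The function $w=\langle z,\nu_0\rangle/|z|^2$ is bounded on $\Sigma$, even if $\Sigma$ passes through the origin. We have
$$
e^\varphi H=H_0-2\big(1-\sqrt{1-x}\big)w. \tag{5.1}
$$

We estimate $w$ with the vector field from Simon's monotonicity formula [14], namely $X=z/\max(|z|,\eta)^2$. Its Euclidean tangential divergence is $2w^2$ where $|z|>\eta$, and is positive where $|z|<\eta$. Also $|\langle X,\nu_0\rangle|\le|w|$.

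The divergence theorem and the limit $\eta\to0$ give $2\int w^2\le\int|H_0||w|$. Hence $2\|w\|\le\|H_0\|$ in the Euclidean $L^2(\Sigma)$ norm. By (5.1) and Willmore's inequality $\|H_0\|^2\ge16\pi$ [15],
$$
\Big(\int_\Sigma H^2dA\Big)^{1/2}\ge\|H_0\|-2(1-h_*)\|w\|\ge h_*\|H_0\|\ge h_*\sqrt{16\pi}.
$$
This is the claim. The argument uses no asymptotic condition and only one derivative of the metric, so it covers the whole class of space-times in [9].

### 5.2. Trace condition

With $a=2/(1+\Omega)$, the hypothesis is (4.6) with $\lambda=0$. Thus $C=1$, and (4.7) with $\chi=2$ is (4.1). If $y\ge0$, then
$$
(1+2\Omega)h^2-2(1+\Omega)h+1-d\le0 .
$$
So $h$ is at least the smaller root of this quadratic, which is (4.2).

### 5.3. Dominant energy in tangential direction

With $a=2/3$, the left side of (4.6) equals $\frac43(\mu-p_T)-\frac23p_R$. We may therefore take $\lambda=2/3\le b=10/9$, which gives $C^2=10/9$. For $\chi=2$, (4.7) becomes
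$$
5h^2+1+y-d\le\sqrt{40}\,h .
$$
This is (4.3). When $y\ge0$, taking the smaller root gives (4.4).

### 5.4. Arbitrarily small pressures

We may assume $\delta\le1/4$. Set
$$
\beta=\delta,\qquad c=1+2\beta-\beta^2 .
$$
We start from the self-similar fluid sphere of Misner and Zapolsky [12]. It is (2.6) with $\gamma=d\omega^2$, $U=0$ and $e^{2V}=c$.

Along its axis we place a filament whose mass per unit length is of order $\varepsilon$ and whose core radius is $\rho_0$. The filament shrinks angles by a factor of roughly $\rho_0^{\varepsilon^2}$, which is small for a thin core however small $\varepsilon$ may be. We then switch the filament on and off slowly in $s$, and close up both ends.

**Step 1: a family of self-similar metrics.** Fix a smooth function $\zeta(\rho)\in[0,1]$, equal to $1$ for $\rho\le1/4$ and to $0$ for $\rho\ge1/2$. For small $\varepsilon\ge0$ and $0<\rho_0\le1/8$, put
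$$
\xi=\sqrt{\rho^2+\rho_0^2},\qquad \sigma=\rho^2/\xi^2,
$$
and define
$$
u=\varepsilon\zeta\sigma(1+\xi^{1/2}),\qquad P=\varepsilon\zeta\sigma\xi^{5/4},\qquad v=\frac{P-u}{1+u},\qquad \kappa_0=\frac{(1-\beta)u'+u^2}{1+u}.
$$
These are smooth functions of $\rho^2$, vanishing at $\rho=0$ and for $\rho\ge1/2$. Let $Z$ solve
$$
Z'=2(v-\kappa_0)Z-2c\rho^2,\qquad Z=c(1-\rho^2)\ \text{ for }\rho\ge1/2. \tag{5.2}
$$
In the variable $\rho^2$, this is a regular linear equation with a negative source term. Solving towards $\rho=0$, we see that $Z$ is a smooth positive function of $\rho^2\in[0,1)$. Now set
$$
E=\frac{\rho^2}Z,\qquad \kappa=\kappa_0+cE,\qquad j=\exp\Big(-\int_0^\rho\kappa\,\frac{d\rho}\rho\Big),
$$
$$
U=-\int_\rho^1u\,\frac{d\rho}\rho,\qquad e^{-2V}=\frac{j^2}Z .
$$
Equation (5.2) gives $V'=v$, so the notation agrees with that of (2.7).

The functions $j,U,V$ are smooth in $\rho^2$, and $j(0)=1$. The data are therefore smooth at the pole. For $\rho\ge1/2$, the functions $U$ and $V$ are constant and $j=\alpha\sqrt{1-\rho^2}$ for some $\alpha>0$. With $\rho=\sin\theta$, the metric there is
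$$
\gamma=\alpha^{-2}d\theta^2+\sin^2\theta\,d\phi^2 .
$$
Reflecting in the equator, we obtain smooth data $(\gamma_\varepsilon,U_\varepsilon,V_\varepsilon)$ on $S^2$. They depend smoothly on $\varepsilon$, and $\varepsilon=0$ gives the fluid sphere.

Substitution in (2.7), using $(1+u)(1+v)=1+P$, yields
$$
\begin{aligned}
\hat\mu&=\frac{(2-\beta)(1+P)u'-(1+u)P'+P(2u+u^2-P)}{(1+u)^2}+(2\beta-\beta^2+cv)E,\\
\hat p_{00}&=\beta u'+(\beta^2-cu)E,\\
\hat p_{11}&=P+\beta^2E,\\
\hat p_{22}&=\frac{(1+u)P'-(1+u)^2P+(2+\beta u)uu'-(2-\beta)Pu'+P(P+u^2)}{(1+u)^2}\\
&\qquad+\big(\beta^2-c(u+v)\big)E .
\end{aligned} \tag{5.3}
$$

**Step 2: the pressure conditions.** We claim that there are $\varepsilon_0,\xi_1>0$, depending only on $\beta$, such that
$$
0<p<\beta\mu\,g\quad\text{everywhere, for } 0\le\varepsilon\le\varepsilon_0,\ \ 0<\rho_0\le\xi_1/2. \tag{5.4}
$$
All $O(\varepsilon)$ terms below are uniform in $\rho_0$.

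We have $\sigma'=2\sigma(1-\sigma)$ and $\xi'=\sigma\xi$. For $\rho\le1/4$, it follows that
$$
0\le P\le u\le2\varepsilon\sigma,\qquad \tfrac12\varepsilon\sigma\xi^{1/2}\le u'\le4\varepsilon,\qquad \tfrac54P\le P'\le2P. \tag{5.5}
$$
In particular, $P\le2\xi^{3/4}u'$ and $-u\le v\le0\le\kappa_0$ there. By (5.2), $Z$ is decreasing on $(0,1/4]$. On $[1/4,1/2]$ it equals $c(1-\rho^2)+O(\varepsilon)$. Hence, for small $\varepsilon$,
$$
E\le2\rho^2\qquad\text{for }\rho\le1/2. \tag{5.6}
$$

Consider first the region $\xi\le\xi_1$, where $\xi_1\le1/4$, and put $S=u'+\beta E$. By (5.5), for small $\varepsilon$:

- The numerator in $\hat p_{22}$ is at least $\big(\frac54-(1+u)^2-2u'\big)P\ge0$ and at most $2P+3uu'$.
- The numerator in $\hat\mu$ is at least $(2-\beta)u'-2(1+u)P$.

Recall that $P\le2\xi_1^{3/4}u'$ and $2-\beta\ge7/4$. If $\xi_1$ and $\varepsilon$ are small enough, (5.3) therefore gives
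$$
\hat\mu\ge\tfrac32S,\qquad \tfrac12\beta^2E\le\hat p_{ii}\le\beta S\quad(i=0,1,2),\qquad \hat p_{00}\,\hat p_{11}\ge\beta u'P .
$$

It remains to control the shear. Since $-u\le v\le0$, (2.7) gives $\hat p_{01}^2\le u^2E$. By (5.5) and (5.6),
$$
\hat p_{01}^2\le8\varepsilon^2\sigma^2\xi^2,\qquad \hat p_{00}\,\hat p_{11}\ge\tfrac12\beta\varepsilon^2\sigma^2\xi^{7/4}.
$$
We fix $\xi_1$ so small that, in addition, $16\xi_1^{1/4}/\beta\le1/100$. Then $\hat p_{01}^2\le\hat p_{00}\hat p_{11}/100$. The eigenvalues of $\hat p$ thus lie between $\frac9{20}\beta^2E$ and $\frac{11}{10}\beta S$.

Removing the hats, we find that the principal pressures lie between $\frac9{20}\beta^2e^{-2s-2V}$ and $\frac{11}{15}\beta\mu$. These bounds extend to the pole by continuity, so (5.4) holds in this region.

In the remaining region we have $\rho\ge\xi_1/2$. There $u,u',P,P'$ are $O(\varepsilon)$, and $E$ is bounded below by a positive constant. Hence
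$$
\hat\mu=\big(2\beta-\beta^2+O(\varepsilon)\big)E,\qquad \hat p=\big(\beta^2\,\mathrm{Id}+O(\varepsilon)\big)E,
$$
and the errors vanish for $\rho\ge1/2$. Since $\beta^2<\beta(2\beta-\beta^2)$, (5.4) follows once $\varepsilon_0$ is small.

**Step 3: the ratio $2m/r$.** On a sphere $s=\text{const}$,
$$
h^2=\frac1{4\pi}\int e^{-2V}dA_\gamma=\int_0^1Ej\,\frac{d\rho}\rho\le2\int_0^{1/2}j\rho\,d\rho+j(1/2). \tag{5.7}
$$
Here we used (5.6) and the explicit form of the metric for $\rho\ge1/2$.

After decreasing $\varepsilon_0$, we have $\kappa\ge0$ everywhere. Indeed, $\kappa_0\ge0$ for $\rho\le1/4$, and $cE$ dominates $\kappa_0=O(\varepsilon)$ for $\rho\ge1/4$. So $j$ is non-increasing and $j\le1$.

On $[\rho_0,1/4]$ we have $u\ge\varepsilon/2$, and hence $\kappa\ge u^2/(1+u)\ge\varepsilon^2/8$. Therefore
$$
j(\rho)\le\Big(\frac{\rho_0}{\min(\rho,1/4)}\Big)^{\varepsilon^2/8}\qquad\text{for }\rho\ge\rho_0 .
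$$
For fixed $\varepsilon>0$, (5.7) and dominated convergence show that $h\to0$ as $\rho_0\to0$.

Next, $u$ is non-decreasing on $[0,1/4]$, so $\int_0^1|u'|\,d\rho/\rho=O(\varepsilon)$. By (5.3) and (5.4),
$$
0<y=\int_0^1\hat p_{00}\,j\,\frac{d\rho}\rho\le O(\varepsilon)+\beta^2h^2 .
$$
The sphere is umbilic with $\psi=\beta H/2$, so (2.2) gives
$$
d=1+y-(1+2\beta)h^2 .
$$
We now fix a small $\varepsilon_1\in(0,\varepsilon_0]$, and then a small $\rho_0$. The spheres for $\varepsilon=\varepsilon_1$ then satisfy (4.5).

**Step 4: switching the filament on and off.** We first normalize the family $(\gamma_\varepsilon,U_\varepsilon,V_\varepsilon)$, $0\le\varepsilon\le\varepsilon_1$. The form $e^{aU_\varepsilon}dA_{\gamma_\varepsilon}$ is the round area form times a smooth positive function of $\cos\theta\in[-1,1]$. Replace $\cos\theta$ by the primitive of this function, rescaled affinely to range over $[-1,1]$.

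This change of coordinates is an axisymmetric diffeomorphism of $S^2$. It depends smoothly on $\varepsilon$ and is the identity at $\varepsilon=0$. Afterwards,
$$
e^{aU_\varepsilon}dA_{\gamma_\varepsilon}=L(\varepsilon)\,dA_{\mathrm{round}}\qquad\text{with }L>0\text{ smooth}. \tag{5.8}
$$

Choose a smooth function $\vartheta\colon\mathbb R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ near $0$. Put $\varepsilon(s)=\varepsilon_1\vartheta(s/T)$, and define $g$ and $N$ by (2.6) using the data for $\varepsilon(s)$.

The frame components of $e^{2s}\mu$ and $e^{2s}p$ differ from those of the self-similar metric with the same $\varepsilon$ only by terms containing derivatives of $\varepsilon(s)$. These are $O(1/T)$, uniformly on the compact set $[0,\varepsilon_1]\times S^2$. The inequalities (5.4) are strict, so they persist when $T$ is large.

For large $T$ we also have $e^{s+V}H=2+O(1/T)>0$ on the spheres $s=\text{const}$. By the first variation of $N^a\,dA$ and (5.8),
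$$
e^{s+V}(H+a\psi)=\partial_s\log(N^a\,dA)=2+a\beta+\frac d{ds}\log L(\varepsilon(s)) .
$$
The right side is positive for large $T$ and depends only on $s$. Since $\partial_s=e^{s+V}\nu$, the spheres move with velocity $\nu/(H+a\psi)$ after a change of parameter. Near $s=0$ the metric is exactly self-similar, so the sphere $s=0$ satisfies (4.5).

**Step 5: the centre and the exterior.** For $|s|\ge T$ the metric is spherically symmetric, with $r=e^s$. In the notation of (2.5), it has
$$
(x,y)=(x_0,y_0)=c^{-1}(2\beta-\beta^2,\ \beta^2).
$$
Put $\ell=y_0/x_0$, so that $\ell\le\beta$. If $0\le x\le x_0$ and $0\le y\le y_0$, then
$$
\frac{x+y}{4(1-x)}\le\frac{x_0+y_0}{4(1-x_0)}=\frac\beta2. \tag{5.9}
$$

For $r\le e^{-T}$, let $x$ be smooth and non-decreasing, equal to $0$ near $r=0$ and to $x_0$ near $r=e^{-T}$. Take $y=\ell x$. The centre is then flat. By (2.5) and (5.9), we have $0\le p_R\le\beta\mu$ and
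$$
0\le r^2p_T\le\tfrac\ell2\dot x+\tfrac\beta2(2x+\dot x)\le\beta r^2\mu .
$$

For $r\ge e^T$, first keep $x=x_0$ and decrease $y$ smoothly to $0$, with $-x_0^2/2\le\dot y\le0$. Again (2.5) and (5.9) give $0\le p_R,p_T\le\beta\mu$.

Then keep $y=0$, and solve $x+\dot x=F$, where $F$ decreases smoothly from $x_0$ to $0$ over a bounded interval and then stays zero. On this part $0<x\le x_0$, and
$$
p_R=0,\qquad 0\le p_T=\frac{x\mu}{4(1-x)}\le\beta\mu .
$$
Once $F$ vanishes, the metric is Schwarzschild. We multiply $N$ by a constant so that it tends to $1$ at infinity.

The result is a smooth, asymptotically flat static space-time with $M\cong\mathbb R^3$, whose principal pressures lie in $[0,\delta\mu]$. In both spherical regions, the spheres of symmetry have constant $H>0$ and constant $\psi\ge0$. Together with the spheres of Step 4, they form a smooth $a$-flow. It starts from a round sphere in the flat region, where $I=16\pi$.

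The leaves foliate the exterior of the sphere $s=0$, and their unit normal satisfies $\operatorname{div}\nu=H>0$. By the divergence theorem, that sphere is outward minimizing. It satisfies (4.5), which completes the proof. ∎
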